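\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{times}

\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator*{\esup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\sfI}{\mathsf{I}}
\newcommand{\sfJ}{\mathsf{J}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Bumps for steep sigmoids]{A short proof of the persistence of bumps in the Hammerstein equation with a steep sigmoid nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

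\begin{abstract}
A theorem of Oleynik, Ponosov, Kostrykin and Sobolev says that a nondegenerate symmetric bump solution of the Hammerstein equation with a step nonlinearity persists when the step is replaced by a steep sigmoid, and that an explicit iteration converges to the perturbed bump. We prove this theorem by one integration by parts and the contraction principle. The limit operator is never differentiated, the threshold crossings of perturbed functions are not tracked, and H\"older spaces are not needed. The same argument gives local uniqueness and error bounds.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the equation
\begin{equation}\label{eq:H}
u=\cH_\beta u,\qquad (\cH_\beta u)(x):=\int_\R\omega(x-y)f_\beta(u(y))\,dy,
\end{equation}
in which $\omega$ is an even Lipschitz kernel and the sigmoid $f_\beta$ tends, as $\beta\to\infty$, to the step function $f_\infty=\chi_{(h,\infty)}$ with threshold $h>0$. A typical family is
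\begin{equation}\label{eq:hill}
f_\beta(t)=\frac{\beta^p(t-h)_+^p}{1+\beta^p(t-h)_+^p},\qquad p>1 .
\end{equation}
For $\beta=\infty$ a localized solution, or bump, is determined by the points where it crosses the threshold, and so can be found from finitely many equations \cite{Amari}. The question is whether it survives for large finite $\beta$.

Bumps with a single excited interval were obtained for smoothed steps in \cite{KA,KO}, and iterative constructions were studied in \cite{CS,OPW2}. The passage from $\beta=\infty$ to $\beta<\infty$ was treated by degree theory in \cite{OPW,BPW}; for travelling fronts see \cite{Dyson}. Oleynik, Ponosov, Kostrykin and Sobolev \cite[Theorem 4.8]{OPKS} allow any number of excited intervals and a kernel that is only Lipschitz, and they give a convergent iteration. We know of no earlier proof of this full statement besides theirs.

That proof verifies the hypotheses of the Implicit Function Theorem. It shows that the operator is Fr\'echet differentiable for $\beta<\infty$ and, by following the threshold crossings, for $\beta=\infty$. It then finds the limit of $f_\beta'(U)$ using local inverses of $U$, proves that the derivatives converge in a H\"older operator norm, and transfers the result from a bounded interval to $\R$.

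We show directly that the iteration is a contraction. The only analytic input is Lemma \ref{lem:key}, which says that $f_\beta'(U)$ is close to a sum of point masses when tested against Lipschitz functions. Because the limit bump has a Lipschitz derivative, this follows from a single integration by parts over the whole line, with a multiplier that depends on neither $U$ nor $\beta$. The lemma makes the iteration map small from the Lipschitz norm to the supremum norm, and bounded in the opposite direction. Hence the map contracts a weighted sum of the two norms.

The iteration, the finite rank operator $L$ and the formula for $(I-L)^{-1}$ are taken from \cite{OPKS}, and the limit in Lemma \ref{lem:key} appears, for a fixed test function, in \cite[Lemma 5.8]{OPKS}. Our two devices are also familiar: integration by parts against $1/u'$ from the method of non-stationary phase, and the pairing of a strong and a weak norm from, e.g., \cite{LY}. Our contribution is to observe that they suffice. No result of the cited papers is used in the proof.

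Section \ref{sec:examples} recalls two models and Section \ref{sec:notation} fixes notation. The theorem is stated in Section \ref{sec:framework} and proved in Section \ref{sec:proof}. Section \ref{sec:numerics} comments on the iteration, and Section \ref{sec:outlook} concludes.

\section{Examples}\label{sec:examples}

\subsection{FitzHugh--Nagumo equation}
With the reaction term $-u+f_\beta(u)$, a smoothed form of the one in \cite{McKean}, the stationary FitzHugh--Nagumo system reduces to $-u''+k^2u=f_\beta(u)$ with $k>0$. For bounded $u$ this is \eqref{eq:H} with
\begin{equation}\label{eq:exp}
\omega(x)=\frac{1}{2k}e^{-k|x|}.
\end{equation}

\subsection{Neural field model}
Equation \eqref{eq:H} also describes the steady states of Amari's model $\partial_tu=-u+\cH_\beta u$, where a common kernel is $(1-|x|)e^{-k|x|}$. Like \eqref{eq:exp}, it is Lipschitz but not $C^1$.

\section{Notation}\label{sec:notation}

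\begin{itemize}
\item $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are the norms of $L^1(\R)$ and $L^\infty(\R)$. Integrals without limits are over $\R$.
\item $X$ is the Banach space of bounded Lipschitz functions on $\R$ with the norm $\|v\|:=\|v\|_\infty+\|v'\|_\infty$. It satisfies $\|vw\|\le\|v\|\,\|w\|$. The closed subspace of even functions is $X_{even}$.
\item $BC^1(\R)=X\cap C^1(\R)$. On this space $\|\cdot\|$ is the usual norm $\|\cdot\|_{C^1}$.
\end{itemize}

\section{Framework and main result}\label{sec:framework}

Fix $h>0$ and put $f_\infty=\chi_{(h,\infty)}$.

\begin{assumption}\label{ass:f}
The functions $f_\beta:\R\to[0,1]$, $0<\beta<\infty$, are such that
\begin{itemize}
\item[(1)] $f_\beta$ is Lipschitz, non-decreasing, and zero on $(-\infty,h]$;
\item[(2)] $C_\beta(\xi):=\esup_{t>h+\xi}f_\beta'(t)\to0$ as $\beta\to\infty$, for each $\xi>0$;
\item[(3)] $f_\beta(t)\to1$ as $\beta\to\infty$, for each $t>h$.
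\end{itemize}
\end{assumption}

\begin{assumption}\label{ass:omega}
The kernel $\omega$ is even, bounded, Lipschitz and integrable.
\end{assumption}

\subsection{Properties of $\cH_\beta$ and $f_\beta$}

We have $\cH_\beta u=\omega*f_\beta(u)$, so $\cH_\beta$ preserves evenness. For $\phi\in L^1(\R)$ the derivative $(\omega*\phi)'=\omega'*\phi$ is the convolution of a bounded and an integrable function, hence continuous. Thus
\begin{equation}\label{eq:young}
\omega*\phi\in BC^1(\R),\qquad \|\omega*\phi\|\le\|\omega\|\,\|\phi\|_1 .
\end{equation}

For $\beta<\infty$ we set $f_\beta'=0$ where the derivative does not exist. Then $f_\beta'$ is a bounded nonnegative Borel function, and $f_\beta'(t)\le C_\beta(\xi)$ whenever $|t-h|>\xi$. For Lipschitz $U$ the chain rule
\begin{equation}\label{eq:chain}
(f_\beta(U))'=f_\beta'(U)\,U'
\end{equation}
holds at each point $y$ where $U$ and $f_\beta(U)$ are differentiable, hence almost everywhere. Indeed, if $U'(y)=0$, both sides vanish. Otherwise $U$ maps each neighbourhood of $y$ onto a neighbourhood of $U(y)$, and dividing the two difference quotients shows that $f_\beta$ has the derivative $(f_\beta(U))'(y)/U'(y)$ at $U(y)$.

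\subsection{Regular bumps}

\begin{definition}
A function $u\in C^1(\R)$ is a \emph{regular $N$-bump} if $\limsup_{|x|\to\infty}u(x)<h$, the equation $u(x)=h$ has exactly $2N$ roots, and $u'\ne0$ at each of them.
\end{definition}

As in \cite{OPKS}, $K_\epsilon(u;-d,d)$ denotes the set of all $v\in C^1(\R)$ with
\[
\|v-u\|_\infty+\max_{[-d,d]}|v'-u'|<\epsilon .
\]

\subsection{The limit problem}

\begin{assumption}\label{ass:u}
The function $u_\infty=\cH_\infty u_\infty$ is an even regular $N$-bump, equal to $h$ at $\pm a_1,\dots,\pm a_N$, where $0<a_1<\dots<a_N$. The $N\times N$ matrix $\sfJ$ with entries
\[
J_{ij}=|u_\infty'(a_i)|\,\delta_{ij}-(-1)^{i+j}\big(\omega(a_i-a_j)+\omega(a_i+a_j)\big)
\]
is invertible.
\end{assumption}

Define the vector function ${\bf s}=(s_1,\dots,s_N)^T$, the matrix $\sfS=(S_{ij})$ and the evaluation map $E$ by
\[
s_j(x)=\frac{\omega(x-a_j)+\omega(x+a_j)}{|u_\infty'(a_j)|},\qquad
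S_{ij}=s_j(a_i),\qquad Ev=(v(a_1),\dots,v(a_N))^T .
\]
Since $J_{ij}=(-1)^{i+j}(\delta_{ij}-S_{ij})|u_\infty'(a_j)|$, the matrix $\sfI-\sfS$ is invertible.

\subsection{Bump solutions for large $\beta<\infty$}

Put $e_\beta:=\|f_\beta(u_\infty)-f_\infty(u_\infty)\|_1$. By dominated convergence, $e_\beta\to0$ as $\beta\to\infty$.

\begin{theorem}\label{th:main}
Under Assumptions \ref{ass:f}--\ref{ass:u} there are $\epsilon>0$ and $C>0$ with the following properties.
\begin{itemize}
\item[(i)] For all sufficiently large $\beta$ the operator $\cH_\beta$ has an even fixed point $u_\beta$ which is a regular $N$-bump, and
\[
\|u_\beta-u_\infty\|_{C^1}\le Ce_\beta\to0\quad\text{as }\beta\to\infty .
\]
For every $d>a_N$ the operator $\cH_\beta$ maps $K_\epsilon(u_\infty;-d,d)$ into $BC^1(\R)$, and $u_\beta$ is its only even fixed point in this set.
\item[(ii)] Given $d>a_N$, write $(H_\beta U)(x):=\int_{-d}^d\omega(x-y)f_\beta(U(y))\,dy$. Let $U_0$ be the restriction of $u_\infty$ to $[-d,d]$, and for $n\ge0$ define ${\bf p}_n=E(H_\beta U_n-U_n)$ and
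\begin{equation}\label{eq:scheme}
\begin{aligned}
U_{n+1}&=H_\beta U_n-{\bf s}^T(\sfS-\sfI)^{-1}{\bf p}_n&&\text{on }[-d,d],\\
u_n&=H_\beta U_n&&\text{on }\R .
\end{aligned}
\end{equation}
For all sufficiently large $\beta$ we have $u_n\to u_\beta$ in $BC^1(\R)$, with
\[
\|u_n-u_\beta\|_{C^1}\le C\,2^{-n}e_\beta .
\]
\end{itemize}
\end{theorem}

\begin{remark}
This is \cite[Theorem 4.8]{OPKS}, with uniqueness and the two error bounds added to the statement, and with the hypothesis of continuity in $\beta$ dropped.

The convergence in Assumption \ref{ass:f}(3) is used in \cite{OPKS} as formula (4.1), where it is described as a consequence of (2). It has to be listed separately, as the example $f_\beta\equiv0$ shows. No generality is lost, because the conclusion of the theorem forces it. Indeed, if $f_\beta(t_0)\to c$ along a sequence $\beta\to\infty$ for some $t_0>h$, then (1) and (2) give $f_\beta\to cf_\infty$ locally uniformly on $\R\setminus\{h\}$. Passing to the limit in $u_\beta=\cH_\beta u_\beta$ yields $u_\infty=cu_\infty$, so $c=1$.
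\end{remark}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

From now on $\beta$ is finite. Let $b_1<\dots<b_{2N}$ be the points $\pm a_i$. As $u_\infty$ is a regular bump, $u_\infty'(b_k)$ has the sign $(-1)^{k+1}$, and $f_\infty(u_\infty)$ is the indicator function of $\bigcup_{k=1}^N(b_{2k-1},b_{2k})$. Differentiating $u_\infty=\omega*f_\infty(u_\infty)$ gives
\begin{equation}\label{eq:uprime}
u_\infty'=\sum_{k=1}^{2N}(-1)^{k+1}\omega(\cdot-b_k)\in X .
\end{equation}
Choose a union $\cO$ of $2N$ small disjoint open intervals, one around each $b_k$, and then $m>0$ and $R>0$, such that $\cO\subset(-R,R)$ and
\begin{equation}\label{eq:m}
|u_\infty'|\ge m\ \text{ on }\cO,\qquad |u_\infty-h|\ge2m\ \text{ on }\R\setminus\cO .
\end{equation}
We only consider continuous $U$ with $\|U-u_\infty\|_\infty<m$. Outside $\cO$ the function $U-h$ then has the sign of $u_\infty-h$ and modulus greater than $m$. In particular $f_\beta(U)$ and $f_\beta'(U)$ vanish outside $(-R,R)$, and $\cH_\beta U\in BC^1(\R)$ by \eqref{eq:young}.

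Let $\beta\to\infty$ and $\|U-u_\infty\|_\infty\to0$ simultaneously. By Assumption \ref{ass:f}(1) and (3), $f_\beta(U)\to f_\infty(u_\infty)$ at every point other than the $b_k$. Dominated convergence and \eqref{eq:young} give
\begin{equation}\label{eq:L1}
e(\beta,U):=\|f_\beta(U)-f_\infty(u_\infty)\|_1\to0,\qquad
\|\cH_\beta U-u_\infty\|\le\|\omega\|\,e(\beta,U).
\end{equation}

\subsection*{Step 1. Integration by parts}
Put
\[
\Lambda\psi:=\sum_{k=1}^{2N}\frac{\psi(b_k)}{|u_\infty'(b_k)|},\qquad
\lambda:=\sum_{k=1}^{2N}\frac{1}{|u_\infty'(b_k)|}.
\]

\begin{lemma}\label{lem:key}
For each $\eta\in(0,1]$ there are $\rho\in(0,m)$ and $\beta_0$ such that, if $\beta\ge\beta_0$, $U\in X$ and $\|U-u_\infty\|\le\rho$, then
\begin{equation}\label{eq:key}
\Big|\int f_\beta'(U)\,\psi-\Lambda\psi\Big|\le\eta\|\psi\|\qquad\text{for all }\psi\in X .
\end{equation}
In particular, taking $\psi=1$, we have $\|f_\beta'(U)\|_1\le\lambda+1$.
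\end{lemma}

\begin{proof}
By \eqref{eq:uprime} the function $g:=u_\infty'/\max\{(u_\infty')^2,m^2\}$ belongs to $X$. We have $0\le gu_\infty'\le1$ on $\R$ and $gu_\infty'=1$ on $\cO$. Thus $g(b_k)=(-1)^{k+1}/|u_\infty'(b_k)|$, and
\[
\Lambda\psi=-\sum_{k=1}^N\int_{b_{2k-1}}^{b_{2k}}(g\psi)'=-\int f_\infty(u_\infty)\,(g\psi)' .
\]
The function $q:=f_\beta'(U)$ is nonnegative, bounded and compactly supported. By \eqref{eq:chain} and integration by parts, $\int qU'g\psi=-\int f_\beta(U)(g\psi)'$. Therefore
\begin{equation}\label{eq:identity}
\int q\psi-\Lambda\psi=\int\big(f_\infty(u_\infty)-f_\beta(U)\big)(g\psi)'
+\int q\,(1-gu_\infty')\,\psi+\int q\,g\,(u_\infty-U)'\,\psi .
\end{equation}
The second integrand on the right vanishes outside $(-R,R)\setminus\cO$, and on this set $q\le C_\beta(m)$. Hence
\[
\Big|\int q\psi-\Lambda\psi\Big|\le\kappa\,(1+\|q\|_1)\,\|\psi\|,
\]
where
\[
\kappa:=\|g\|\,e(\beta,U)+2R\,C_\beta(m)+\|g\|\,\|U-u_\infty\| .
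\]
By \eqref{eq:L1} and Assumption \ref{ass:f}(2) we can choose $\rho$ and $\beta_0$ so that $\kappa\le\eta/(2+2\lambda)\le1/2$. The choice $\psi=1$ then gives $\|q\|_1\le\lambda+\frac12(1+\|q\|_1)$, that is, $1+\|q\|_1\le2+2\lambda$. This proves \eqref{eq:key}.
\end{proof}

\subsection*{Step 2. The contraction}
For $v,w\in X_{even}$ define
\[
(Lv)(x):=\Lambda\big(\omega(x-\cdot)\,v\big)={\bf s}^T(x)Ev,\qquad
\Gamma w:=w+{\bf s}^T(\sfI-\sfS)^{-1}Ew .
\]
Clearly $\|Lv\|\le\lambda\|\omega\|\,\|v\|_\infty$. Since $E{\bf s}^T=\sfS$, multiplying out shows that $\Gamma=(I-L)^{-1}$ on $X_{even}$. The operator $\Gamma$ is bounded with respect to $\|\cdot\|$ and with respect to $\|\cdot\|_\infty$; let $\gamma$ be a common bound. Set
\begin{equation}\label{eq:Phi}
\Phi_\beta U:=U+\Gamma(\cH_\beta U-U)=\cH_\beta U-{\bf s}^T(\sfS-\sfI)^{-1}E(\cH_\beta U-U).
\end{equation}
This is one step of \eqref{eq:scheme}, carried out on the whole line. As $\Gamma$ is injective, $\Phi_\beta U=U$ is equivalent to $\cH_\beta U=U$.

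Put $M:=(2\lambda+1)\gamma\|\omega\|$ and take $\rho$ from Lemma \ref{lem:key} with $\eta:=\min\{1,1/(4M^2)\}$. Introduce an equivalent norm on $X$ and a closed ball by
\[
\|v\|_*:=\|v\|+2M\|v\|_\infty,\qquad \cB:=\{U\in X_{even}:\ \|U-u_\infty\|_*\le\rho\}.
\]

\begin{proposition}\label{prop:contraction}
For all sufficiently large $\beta$ the map $\Phi_\beta$ sends $\cB$ into itself, and
\[
\|\Phi_\beta U-\Phi_\beta V\|_*\le\tfrac12\|U-V\|_*,\qquad U,V\in\cB .
\]
\end{proposition}

\begin{proof}
Let $v=U-V$. Since $f_\beta$ is Lipschitz,
\[
\cH_\beta U-\cH_\beta V=\omega*(Qv),\qquad Q:=\int_0^1f_\beta'(V+\theta v)\,d\theta .
\]
Lemma \ref{lem:key} applies to each $V+\theta v\in\cB$. Averaging over $\theta$, we get $\|Q\|_1\le\lambda+1$ and $|\int Q\psi-\Lambda\psi|\le\eta\|\psi\|$. Use the first bound in \eqref{eq:young}, and the second with $\psi=\omega(x-\cdot)\,v$ for each $x\in\R$. This gives
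\begin{equation}\label{eq:two}
\begin{aligned}
\|\cH_\beta U-\cH_\beta V\|&\le(\lambda+1)\|\omega\|\,\|v\|_\infty,\\
\|\cH_\beta U-\cH_\beta V-Lv\|_\infty&\le\eta\,\|\omega\|\,\|v\| .
\end{aligned}
\end{equation}
As $v=\Gamma(v-Lv)$, the difference $w:=\Phi_\beta U-\Phi_\beta V$ equals $\Gamma(\cH_\beta U-\cH_\beta V-Lv)$. Consequently $\|w\|\le M\|v\|_\infty$ and $\|w\|_\infty\le M\eta\|v\|$, so that
\[
\|w\|_*\le M\|v\|_\infty+2M^2\eta\|v\|\le\tfrac12\|v\|_* .
\]
Finally, $\Phi_\beta u_\infty-u_\infty=\Gamma(\cH_\beta u_\infty-u_\infty)$, and \eqref{eq:L1} gives
\begin{equation}\label{eq:first}
\|\Phi_\beta u_\infty-u_\infty\|_*\le(1+2M)M\,e_\beta .
\end{equation}
For large $\beta$ this is at most $\rho/2$, and then $\Phi_\beta(\cB)\subset\cB$.
\end{proof}

\subsection*{Step 3. Conclusion}
By the contraction principle, $\Phi_\beta$, and therefore $\cH_\beta$, has exactly one fixed point $u_\beta$ in $\cB$. By \eqref{eq:first} the iterates $V_n:=\Phi_\beta^nu_\infty\in\cB$ satisfy
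\begin{equation}\label{eq:rate}
\|V_n-u_\beta\|\le2^{1-n}\|V_1-V_0\|_*\le C_0\,2^{-n}e_\beta,\qquad C_0:=2M(1+2M).
\end{equation}

(i) We have $u_\beta=\cH_\beta u_\beta\in BC^1(\R)$, and the case $n=0$ of \eqref{eq:rate} is the required estimate. Since $\|u_\beta-u_\infty\|\le\rho<m$, it follows from \eqref{eq:m} that $u_\beta'\neq0$ on $\cO$, and that outside $\cO$ the function $u_\beta-h$ has the sign of $u_\infty-h$ and modulus greater than $m$. So $u_\beta-h$ has one simple zero in each interval of $\cO$ and no others, and $u_\beta$ is a regular $N$-bump.

By \eqref{eq:L1} there is $\epsilon\in(0,m)$ such that, for large $\beta$, the bound $\|u-u_\infty\|_\infty<\epsilon$ implies $\cH_\beta u\in BC^1(\R)$ and $\|\cH_\beta u-u_\infty\|_*\le\rho$. Hence every even fixed point in $K_\epsilon(u_\infty;-d,d)$ lies in $\cB$ and equals $u_\beta$. Once $C_0e_\beta<\epsilon$, the function $u_\beta$ belongs to $K_\epsilon(u_\infty;-d,d)$ for every $d$.

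(ii) Let $d>a_N$, so that $\sup_{|x|\ge d}u_\infty(x)<h$. By \eqref{eq:rate}, $\|V_n-u_\infty\|_\infty\le2C_0e_\beta$ for all $n$. For large $\beta$, therefore, all the functions $f_\beta(V_n)$ vanish outside $[-d,d]$, and $\cH_\beta V_n=H_\beta V_n$. Comparing \eqref{eq:Phi} with \eqref{eq:scheme}, we find by induction that $U_n$ is the restriction of $V_n$ to $[-d,d]$. Thus $u_n=\cH_\beta V_n\in BC^1(\R)$, and \eqref{eq:two} and \eqref{eq:rate} give
\[
\|u_n-u_\beta\|_{C^1}=\|\cH_\beta V_n-\cH_\beta u_\beta\|\le(\lambda+1)\|\omega\|\,C_0\,2^{-n}e_\beta .
\]
The theorem is proved. \qed

\section{Remarks on the numerical construction}\label{sec:numerics}

\subsection{Size of the error}
Since $u_\infty$ is a regular bump, there is $c>0$ such that $u_\infty(y)-h\ge c\min_k|y-b_k|$ wherever $u_\infty(y)>h$. For the family \eqref{eq:hill} it follows that
\[
e_\beta\le2N\int_0^\infty\frac{dt}{1+(c\beta t)^p}=O(1/\beta).
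\]
So the step function approximation has an error $O(1/\beta)$ in the $C^1$ norm, and the $n$th iterate has an error $O(2^{-n}/\beta)$.

\subsection{$1$-bump of the FitzHugh--Nagumo equation}
Take \eqref{eq:hill} and \eqref{eq:exp} with $2k^2h<1$, and define $a>0$ by $\int_0^{2a}\omega=h$. The function $u_\infty=\omega*\chi_{(-a,a)}$ is even, has $u_\infty(a)=h$, and has negative derivative on $(0,\infty)$. Moreover $\sfJ=-2\omega(2a)\ne0$, so Theorem \ref{th:main} applies. This example explains two features of the theorem and its proof.

First, $s_1$ has corners at $\pm a$, so $U_{n+1}$ is not $C^1$ unless ${\bf p}_n=0$. This is why we work in $X$, where $I-L$ is an isomorphism of the even functions. As a map from $C^1_{even}([-d,d])$ to $C^{0,\alpha}_{even}([-d,d])$, $\alpha<1$, which is the setting of \cite{OPKS}, it is injective but not onto, because its range consists of Lipschitz functions. The present proof avoids this difficulty.

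Second, the lower bound on $\beta$ in part (ii) must depend on $d$, which is also fixed in advance in the proof in \cite{OPKS}. Let $\pm a_\beta$ be the roots of $u_\beta=h$. Since $f_\beta<1$, we have $h=u_\beta(a_\beta)<\int_0^{2a_\beta}\omega$, so $a_\beta>a$. If $a<d<a_\beta$, then every $u_n$ is a multiple of $e^{-kx}$ on $(d,\infty)$. But $-u_\beta''+k^2u_\beta=f_\beta(u_\beta)>0$ on $(d,a_\beta)$, so $u_n$ cannot converge to $u_\beta$.

\section{Conclusions and outlook}\label{sec:outlook}

Existence, local uniqueness, convergence as $\beta\to\infty$ and convergence of the iteration all follow from the identity \eqref{eq:identity} and one application of the contraction principle. The constants in the error bounds depend only on $\omega$ and $u_\infty$, although the Lipschitz constant of $f_\beta$ tends to infinity.

In higher dimensions the natural replacement for $g$ is a vector field equal to $\nabla u_\infty/|\nabla u_\infty|^2$ near the threshold set. The operator $L$ is then no longer of finite rank, and a different nondegeneracy condition would be needed. We have not pursued this.

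\end{document}
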